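# The universal constant in the Shannon entropy of the critical Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Shannon entropy of the ground state of the critical transverse-field Ising chain on a ring of $N$ sites is $hN+\mathrm{const}+o(1)$, and we calculate the constant in closed form. Its numerical value is $0.25439\ldots$ in the basis of the order parameter, and a formula for it was recently conjectured by Khanna, Murciano and Vasseur. The theorem holds along a one-parameter family of measures. The proof uses finite-rank deformations of a Toeplitz matrix with a Fisher–Hartwig jump, and estimates of inner products with the inverse of the deformed matrix.

## 1. Introduction

If all the spins of a quantum chain in a state $|\psi\rangle$ are measured in a fixed basis, the outcome is a random string $\sigma$ with probability $P(\sigma)=|\langle\sigma|\psi\rangle|^2$. The information in this record is the Shannon entropy
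$$H=-\sum_\sigma P(\sigma)\ln P(\sigma).$$
Its leading term is proportional to the length of the chain and depends on microscopic details. At a critical point the next term is expected to be universal.

We study the ground state of the periodic chain
$$\mathcal H=-\sum_{j=1}^N\left(\sigma_j^x\sigma_{j+1}^x+\sigma_j^z\right).\tag{1.1}$$
The problem was raised by Stéphan, Furukawa, Misguich and Pasquier [SFMP]. Numerical work [SMP, LG] found that in the $\sigma^x$ basis the constant term of the Rényi entropy is $0$ for index below one and $\ln2$ for index above one. At the Shannon point it is $0.2543925(5)$. This number is not the boundary entropy of a conformal boundary condition of the Ising model, and the discontinuity prevents its calculation by continuation in the number of replicas.

There have been two recent advances. Rajabpour [R1, R2] represented $P$ by the degree parities of a long-range random graph. Under explicit assumptions on certain finite-part integrals, he expanded the constant in a series and evaluated its first terms. Khanna, Murciano and Vasseur [KMV] obtained a perturbative series from boundary conformal field theory. They also conjectured a closed form for its sum, without a derivation. To our knowledge, even the existence of the constant had not been proved.

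Our starting point is an idea of Brightmore, Gehér, Its, Korepin, Mezzadri, Mo and Virtanen [BGI]. They write the coupling between two blocks of fermions as a finite-rank deformation of a Toeplitz matrix. The large terms of the entropy then cancel in a ratio of determinants, and what remains is governed by inner products with the inverse matrix.

Here each spin flip is a rank-one deformation, and the corresponding ratio measures the interaction of two distant blocks of spins. The signs are arbitrary, so the Riemann–Hilbert asymptotics of [BGI] are unavailable. We replace them by a quadratic identity for the inner products. This shows that only the eigenvalues near $-1$ of a certain orthogonal matrix contribute to the constant.

That matrix is the Lax matrix of the compactified Ruijsenaars–Schneider system [Ru, FK], with equally spaced positions and momenta in $\{0,\pi\}$. For uniformly distributed positions and momenta, Bogomolny, Giraud and Schmit [BGS] showed that its eigenvalues form a gas of hard rods. We find a real counterpart of their law and prove that the statistic we need is unchanged when the positions are frozen. We then solve the limiting gas, which gives the constant.

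## 2. The main result

Fix $\theta\in(0,\pi/2)$ and consider the Toeplitz matrix
$$G_{jk}=\frac{\sin2\theta}{N\sin\frac{\pi(k-j)+2\theta}{N}}\qquad(1\le j,k\le N).\tag{2.1}$$
Its entries converge to the Fourier coefficients of a symbol with one Fisher–Hartwig jump. We identify $\sigma\in\{\pm1\}^N$ with a diagonal matrix and set
$$P(\sigma)=2^{-N}\det(I+\sigma G).\tag{2.2}$$
This is a probability law by Proposition 3.1. Let $H_N(\theta)$ be its entropy.

For $\theta=\pi/4$, (2.2) is the law of $(\sigma_j^z)$ in the ground state of (1.1). By Kramers–Wannier duality, the entropy in the $\sigma^x$ basis is $H_N(\pi/4)+\ln2$. Both facts are standard; see [SMP] and [R2, Section 2].

For $t>0$ put $\zeta=te^t$ and $\rho(p)=(pe^p/\zeta-1)^{-1/2}$ for $p>t$. Define
$$\vartheta(t)=\frac12\int_t^\infty\rho(p)\,dp=\sqrt t\int_0^\infty\frac{e^{-x^2/2}\,dx}{\sqrt{1+t(1-e^{-x^2})/x^2}},\tag{2.3}$$
where we substituted $p=t+x^2$. The second form shows that $\vartheta$ increases strictly from $\vartheta(0)=0$ to $\vartheta(\infty)=\pi/2$.

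**Theorem 2.1.** *For every $\theta\in(0,\pi/2)$ there is a number $h(\theta)$ such that*
$$H_N(\theta)=h(\theta)N-\Phi(\theta)+o(1)\qquad(N\to\infty),$$
*where*
$$\Phi(\vartheta(t))=\int_0^t\frac{4y\,\vartheta'(y)^2}{1+y}\,dy.\tag{2.4}$$
*In particular, the constant for the chain (1.1) is $-\Phi(\pi/4)$ in the $\sigma^z$ basis and $\ln2-\Phi(\pi/4)$ in the $\sigma^x$ basis.*

Formulae (2.3)–(2.4) have the parametric form proposed in [KMV, Section V], and they reproduce the expansion given there:
$$\Phi=\theta^2-\frac{\sqrt3}{\pi}\theta^4+\frac{2(5\sqrt5-9)}{3\pi^2}\theta^6+\frac{65\sqrt{15}-72\sqrt3-49\sqrt7}{4\pi^3}\theta^8+\frac{2(600\sqrt5-196\sqrt{21}-443)}{5\pi^4}\theta^{10}+\cdots.$$
These five terms give $\ln2-\Phi(\pi/4)\approx0.25439$.

The theorem rests on Lemmas 3.3 and 3.4, which are stated at the end of the next section.

## 3. Preliminary calculations

Constants may depend on $\theta$ throughout. We write
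$$\ell=4\theta/N,\qquad s(x)=\sin\tfrac x2,\qquad c_z(x)=\cot\tfrac{z-x}2.$$
A sequence with $x_{j+N}=x_j+2\pi$ is *admissible* if $x_{j+1}-x_j>\ell$ for all $j$. Put $y_j=x_j+\ell$ and call $[x_j,y_j]$ the $j$-th *rod*. In matrix formulae, $\chi(x)$ and $\chi(y)$ stand for the diagonal matrices with entries $\chi(x_j)$ and $\chi(y_j)$.

We extend (2.1) to admissible $x$ by
$$G_{jk}=\frac{a_ja_k'}{s(y_k-x_j)},\qquad a_j^2=s(\ell)\prod_{k\ne j}\frac{s(x_j-y_k)}{s(x_j-x_k)},\qquad a_j'^2=s(\ell)\prod_{k\ne j}\frac{s(y_j-x_k)}{s(y_j-y_k)},\tag{3.1}$$
with $a_j,a'_j>0$. The *lattice* $x_j=2\pi j/N$ has $a_j^2=a_j'^2=N^{-1}\sin2\theta$ and gives back (2.1). Let
$$q_z=\Big(\frac{a_k'}{s(z-y_k)}\Big)_{k=1}^N,\qquad m(z)=\prod_j\frac{s(z-y_j)}{s(z-x_j)},\qquad J(r)=-\tfrac14\ln(1-r^{-2}).$$
On the lattice, part (b) below is Rajabpour's representation [R2], written with Poisson variables.

**Proposition 3.1.** *(a) The matrix $G$ is orthogonal, and*
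$$c_z(y)-G^Tc_z(x)G=m(z)\,q_zq_z^T.\tag{3.2}$$
*(b) For each $1\le j\le N$ and $r\ge1$, join $j$ to $j+r\pmod N$ by an independent Poisson number of edges with mean $J((x_{j+r}-x_j)/\ell)$. Then $\sigma_j=(-1)^{\deg j}$ has the law (2.2). In particular $P(\sigma)>0$ exactly when $\sigma$ is even, that is, $\prod_j\sigma_j=1$. Also $\det G=1$.*

*Proof.* Let $\alpha=G\beta$. The periodic functions $m(z)(q_z^T\beta)^2$ and $\sum_j[\beta_j^2c_z(y_j)-\alpha_j^2c_z(x_j)]$ have the same simple poles and residues, so they differ by a constant. At $\pm i\infty$ the first vanishes and the second tends to $\mp i(\beta^T\beta-\alpha^T\alpha)$. This proves (a).

By the product formula for the sine, the total intensity of edges between $j\ne k$ is
$$J_{jk}=-\tfrac14\ln\big(1-s(\ell)^2/s(x_j-x_k)^2\big).$$
We have $G_{jj}=\exp(-2\sum_{k\ne j}J_{jk})$. Cauchy's determinant formula gives, for each principal minor,
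$$\det G_E=\prod_{j\in E}G_{jj}\prod_{j<k\in E}e^{4J_{jk}}=\exp\Big(-2\sum_{j\in E,\,k\notin E}J_{jk}\Big)=\mathbb E\prod_{j\in E}(-1)^{\deg j}.$$
Expanding (2.2) in principal minors proves (b). ∎

Put $U=\sigma G$. The following spacing property goes back to [Ru].

**Proposition 3.2.** *For every $\sigma$, the eigenangles of $U$ are at least $\ell$ apart.*

*Proof.* The unitary matrix
$$V=e^{i\ell/2}e^{-ix/2}Ue^{ix/2}\tag{3.3}$$
has entrywise imaginary part $\sigma aa'^T$. Hence $V\bar V^{-1}-I$ has rank one, and $\det V\bar V^{-1}=e^{iN\ell}$ with $N\ell<2\pi$. The eigenangles of $V$ therefore interlace those of $\bar V$, with total displacement $N\ell$. The spectrum of $V$ is also that of $\bar V$ rotated by $\ell$. So every displacement equals $\ell$, and interlacing gives the claim. ∎

For even $\sigma$ it follows that the eigenvalues of $U$ are $-e^{\pm i\ell\lambda_n}$ for $1\le n\le N'=\lfloor N/2\rfloor$, together with $1$ if $N$ is odd, where
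$$\lambda_1\ge\tfrac12,\qquad\lambda_{n+1}-\lambda_n\ge1,\qquad\lambda_{N'}\le\frac\pi\ell-\begin{cases}1/2&N\text{ even},\\1&N\text{ odd}.\end{cases}\tag{3.4}$$

Fix $b\ge1$, take $N$ large, and set
$$\tau=\frac{b\ell}2,\quad u=\frac{1-\tau}{1+\tau},\quad T=I+uU,\quad R=T^{-1},\quad M=2R-I,\quad F(\sigma)=\ln\det T.$$
Let $\sigma^E$ be $\sigma$ with the signs in $E$ reversed. This changes $T$ by a matrix of rank $|E|$, and
$$e^{F(\sigma^E)-F(\sigma)}=\det M_E.\tag{3.5}$$
For even $\sigma$ the matrix $A=(I-U)(I+U)^{-1}$ is real and antisymmetric. Formula (3.5) at $u=1$ gives $P(\sigma^{ij})=A_{ij}^2P(\sigma)$. Define
$$Y(\sigma)=\det(I+\tau A)=\prod_n\Big(1+\tau^2\cot^2\frac{\ell\lambda_n}2\Big),\qquad\mathcal E_N(b)=\mathbb E\ln Y.$$
By (3.4), $1\le Y\le\cosh\pi b$. Since $(1+\tau)^N\det T=Y\det(I+U)$, we obtain
$$H_N=N\ln\frac2{1+\tau}-\mathbb EF+\mathcal E_N(b).\tag{3.6}$$

Sections 4–8 prove the next two lemmas. Both concern the lattice.

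**Lemma 3.3.** *Let $F_L$ and $F_{2L}$ denote $F$ for $N=L$ and $N=2L$, with the same $\tau=2\theta b/L$. Then*
$$\lim_{b\to\infty}\limsup_{L\to\infty}|\mathbb EF_{2L}-2\,\mathbb EF_L|=0.$$

**Lemma 3.4.** *Let $\vartheta(t)=\theta$ and $\hat\rho(k)=\int_t^\infty\rho(p)e^{ik(1+p)}dp$. Then*
$$\lim_{N\to\infty}\mathcal E_N(b)=\Lambda(b):=\int_0^bk|\hat\rho(k)|^2dk.$$

## 4. Inner products involving the inverse matrix

In this section $x$ is the lattice and $\sigma$ is arbitrary. We write $o_*(1)$ for a quantity that tends to zero, uniformly in the signs, when $N\to\infty$ and then $b\to\infty$.

The points $z,w$ are non-real, with bounded imaginary parts. The letter $\mathcal P$ denotes any bound $C|\Im z|^{-C}|\Im w|^{-C}$ that is independent of $N$, $b$ and $\sigma$. For example, $\|q_z\|\le\mathcal P$ and $|m(z)|^{\pm1}\le\mathcal P$, since $m(z)=\sin(Nz/2-2\theta)/\sin(Nz/2)$.

Put $\eta=1-u^2\asymp b/N$. The matrix $R$ is real and normal, and
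$$R+R^T-I=\eta R^TR,\qquad\|R\|\le CN/b,\qquad\|R\|_2^2\le CN^2/b.\tag{4.1}$$
The last bound, on the Hilbert–Schmidt norm, follows from Proposition 3.2. The first identity gives $M_{ii}=\eta\|Re_i\|^2>0$. Our basic inner product is $S(z,w)=q_z^TRq_w$.

**Proposition 4.1.** *We have $|S(z,w)|+\eta\|Rq_w\|^2\le\mathcal P$.*

*Proof.* If $\beta=Rg$, then $G\beta=\sigma(g-\beta)/u$. Hence (3.2) gives
$$m(z)(q_z^T\beta)^2=\beta^T\big(c_z(y)-u^{-2}c_z(x)\big)\beta+u^{-2}g^Tc_z(x)(2\beta-g).\tag{4.2}$$
Take $g=q_w$ and put $n=1+\eta\|\beta\|^2$. The first term on the right is at most $\mathcal Pn$ in modulus. In the second term, replacing $c_z(x)$ by $c_z(y)$ costs at most $\mathcal P$, since $\ell\|R\|\le C$. Next,
$$c_z(y)q_w=\frac{q_z}{s(w-z)}+c_z(w)q_w,\qquad2S(w,w)=q_w^Tq_w+\eta\beta^T\beta.$$
Therefore
$$|S(z,w)|^2\le\mathcal P\,\frac{n+|S(z,w)|}{|s(z-w)|}.$$
By (4.1), $n\le1+2|S(\bar w,w)|$. Taking $z=\bar w$ gives $n\le\mathcal P$, and then $|S(z,w)|\le\mathcal P/|s(z-w)|$ for all $z$. The maximum principle on $|z-w|\le|\Im w|/2$ removes the denominator. ∎

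Write $\nabla_iF(\sigma)=F(\sigma^i)-F(\sigma)$.

**Proposition 4.2.** *For $i\ne j$ we have $|\nabla_i\nabla_jF|\le\ln\big(1+Cs(x_i-x_j)^{-2}\big)$. Also $|\nabla_iF|\le C\ln N$.*

*Proof.* Fix $z$ with $\Im z=1$. Formula (4.2) with $g=e_j$ gives $|q_z^TRe_j|\le C\sqrt{M_{jj}}$. Since $I-R=R^T-\eta R^TR$, Proposition 4.1 then gives $|((I-R)q_z)_i|\le C\sqrt{M_{ii}}$. From (3.2),
$$Rc_z(x)-c_z(y)R=R\big(c_z(x)-c_z(y)\big)R-m(z)(I-R)q_zq_z^TR.$$
The $(i,j)$ entry yields $|s(x_i-x_j)M_{ij}|\le C\sqrt{M_{ii}M_{jj}}$. By (3.5),
$$\nabla_i\nabla_jF=\ln\Big(1-\frac{M_{ij}M_{ji}}{M_{ii}M_{jj}}\Big),$$
which proves the upper bound. Reversing $\sigma_i$ changes the sign of the left side and gives the lower bound. The last assertion follows from $\tau\le M_{ii}\le1/\tau$. ∎

We now estimate the two-block ratio of determinants.

**Proposition 4.3.** *Let $\mathcal I_1,\mathcal I_2$ be arcs of length at most $\delta$, at distance at least $d$, with $\delta\le\delta_0(d)$. If $E_1,E_2$ are sets of sites in these arcs, then*
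$$|F(\sigma^{E_1\cup E_2})-F(\sigma^{E_1})-F(\sigma^{E_2})+F(\sigma)|\le C_d\,\delta^2+o_*(1).$$

*Proof.* A subscript $k=1,2$ on $T,R,S$ refers to $\sigma^{E_k}$.

*Step 1: commutators.* Let $\chi$ be smooth and periodic. The Cauchy–Pompeiu formula for an almost analytic extension gives $\chi=\int c_z\,d\nu(z)$. Here $\nu$ has a density supported in $|\Im z|\le1$ that vanishes to infinite order on the real axis. By (3.2),
$$[G,\chi(x)]=G\Theta,\qquad\Theta=\chi(x)-\chi(y)+\int m(z)q_zq_z^T\,d\nu(z).$$
If $\chi$ vanishes on $\mathcal I_1$, then $\chi(x)(T_1-T)=0$. The resolvent identity then gives
$$\chi(x)(R-R_1)=(I-R)\Theta(R-R_1).$$
By (4.1) and Proposition 4.1,
$$\ell\,|\operatorname{Tr}\chi(x)(R-R_1)|\le C_\chi/b.\tag{4.3}$$

*Step 2: the change in the inner product.* Let $\psi(\cdot)=s(z-\cdot)/s(w-\cdot)$, which equals $\cos\frac{z-w}2+s(z-w)c_w$. Then (3.2) gives
$$\psi(x)U\psi(y)^{-1}=U\big(I-s(z-w)m(w)q_wq_z^T\big).\tag{4.4}$$
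The matrix $D=\psi(y)^{-1}\psi(x)$ satisfies $\|D-I\|\le\ell\mathcal P$. Taking determinants and using (4.1), we find
$$1-s(z-w)m(w)\,q_z^T(I-R)q_w=\frac{\det(I+uDU)}{\det T}=\exp\big(\operatorname{Tr}(D-I)(I-R)+O(1/b)\big),\tag{4.5}$$
locally uniformly in $z,w$.

First take $w=w_0+i\delta$ and $z=\bar w$, where $w_0$ is the centre of $\mathcal I_1$. Then (4.4) is unitary. The function $\operatorname{Tr}\ln(I+u\,\cdot)$ is single-valued on contractions. On the segment from $U$ to (4.4) the determinant is affine and non-zero, so its argument changes by less than $\pi$. Thus the exponent in (4.5) has imaginary part at most $\pi$ in modulus.

The numbers $\arg D_{jj}$ are integrals of a Poisson kernel over the rods. They have one sign, their moduli sum to at most $2\pi$, and their moduli are at least $c\ell/\delta$ when $|x_j-w_0|\le2\delta$. Since $R_{jj}>0$, we obtain
$$\ell\sum_{|x_j-w_0|\le2\delta}R_{jj}\le C\delta+o_*(1),$$
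and the same holds for $R_1$.

For general $z,w$, split $(D-I)/\ell$ with a smooth cutoff around $\mathcal I_1$. The last bound and (4.3) give $|\operatorname{Tr}(D-I)(R-R_1)|\le\delta\mathcal P+o_*(1)$. The left side of (4.5) is bounded by $\mathcal P$. Comparing (4.5) for $R$ and $R_1$, and using the maximum principle as before, we get
$$|S(z,w)-S_1(z,w)|\le\delta\mathcal P+o_*(1)\tag{4.6}$$
locally uniformly. The same holds for $S_2$.

*Step 3: the determinant.* Put $\tilde T=\sigma+uG$ and $\Delta_k=\tilde T^{-1}-\tilde T_k^{-1}$. The exponential of the mixed difference of $F$ is $\det(I-\Delta_1\tilde T\Delta_2\tilde T)$. The non-zero columns of $\Delta_k\tilde T$ and the non-zero rows of $\tilde T\Delta_k$ lie in $E_k$.

Choose $\chi=0$ on $\mathcal I_1$ and $\chi=1$ on $\mathcal I_2$, with bounds depending only on $d$. Then
$$\Delta_1\tilde T\Delta_2=-\Delta_1[\tilde T,\chi(x)]\Delta_2,\qquad\Delta_2\tilde T\Delta_1=\Delta_2[\tilde T,\chi(x)]\Delta_1,\qquad\Delta_k[\tilde T,\chi(x)]=(R_k-R)\Theta.$$
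Hence the determinant equals
$$\det\big(I+(R_1-R)\Theta(R_2-R)\Theta\big).\tag{4.7}$$
Factor $\Theta=\Xi'\Xi$ through $\mathbb C^N\oplus L^2(|\nu|)$ by
$$\Xi f=(\sqrt\ell f,\ q_z^Tf),\qquad\Xi'(f,g)=\ell^{-1/2}(\chi(x)-\chi(y))f+\int mq_zg\,d\nu.$$
Three of the four blocks of $\Xi(R_k-R)\Xi'$ have Hilbert–Schmidt norm $O(b^{-1/2})$, by (4.1) and Proposition 4.1. The fourth has kernel $m(w)(S_k-S)(z,w)$. Its norm is at most $C_d\delta+o_*(1)$, by (4.6), Proposition 4.1 and dominated convergence. Thus (4.7) differs from $1$ by at most $C_d\delta^2+o_*(1)$. ∎

## 5. The contribution from the regularised determinant

*Proof of Lemma 3.3.* Let $\sigma\sigma$ denote a configuration of length $L$ repeated twice. For $N=2L$ the matrix (2.1) has the block form
$$\begin{pmatrix}G'&G''\\-G''&G'\end{pmatrix},\qquad(G'+iG'')_{jk}=e^{i\theta/L}e^{i\pi(k-j)/2L}G^{(L)}_{jk}.$$
Consequently, by (4.1) and the reality of $\operatorname{Tr}R$,
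$$F_{2L}(\sigma\sigma)=2\ln|\det(I+ue^{i\theta/L}\sigma G^{(L)})|=2F_L(\sigma)+o_*(1).\tag{5.1}$$

In Proposition 3.1(b) the edge $(j,r)$ has intensity $J(\pi r/2\theta)\le C/r^2$, which does not depend on $N$. On the ring of length $2L$, taking the multiplicities of $(j,r)$ and $(j+L,r)$ equal produces $\sigma\sigma$, with $\sigma$ distributed as on the ring of length $L$. Taking them independent produces the law (2.2) for $N=2L$.

We pass from the first choice to the second, one group of edges at a time. Let $\omega,\omega'$ be independent samples of a group. Display in $F=F_{2L}$ only that group and its translate by $L$. One step changes the expectation by
$$-\tfrac12\,\mathbb E\big[F(\omega,\omega)+F(\omega',\omega')-F(\omega,\omega')-F(\omega',\omega)\big].$$

Fix a small $\delta$. Divide the edges with $r\le\delta L$ into $O(1/\delta)$ groups, each with at most $\delta L$ consecutive values of $j$. A group and its translate act in antipodal arcs of length $O(\delta)$. By Proposition 4.3 these steps cost $O(\delta)+o_*(1)$ in total.

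Each edge with $r>\delta L$ forms its own group. Its cost is at most $C/r^2$ times a sum of four terms $\sup|\nabla_i\nabla_kF|$, with $k-i\in\{L,L\pm r\}$ modulo $2L$. These edges have total intensity $O(1/\delta)$. The terms with $i,k$ at least $\delta L$ sites apart therefore contribute $o_*(1)$, by Proposition 4.3 with arbitrarily short arcs.

A separation $n<\delta L$ requires $r\equiv L\pm n\pmod{2L}$, and such edges have total intensity $O(1/L)$. By Proposition 4.2 these terms contribute at most
$$\frac CL\Big(\ln L+\sum_{1\le n<\delta L}\ln\frac{CL}n\Big)\le C\delta\ln\frac1\delta+o_*(1).$$
Letting $\delta\to0$ and using (5.1) proves the lemma. ∎

## 6. The law of the spectrum for random rods

Let $\mu_N$ be the rotation-invariant probability law on admissible $x$ with density proportional to $\prod_{j<k}e^{2J_{jk}}$. The proof below is a real version of the reduction picture of [FK]. Jacobians of the kind it uses appear in [FR].

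**Proposition 6.1.** *Sample $x$ from $\mu_N$ and then $\sigma$ from (2.2).*

*(a) On the region (3.4), the vector $(\lambda_n)$ has density proportional to $\prod_n\omega_N(\lambda_n)$, where*
$$\omega_N(\lambda)=\frac{2\tan(\ell\lambda/2)}{\sqrt{\sin^2\ell\lambda-\sin^2(\ell/2)}}.$$

*(b) The number of $x_j$ in a fixed arc $\mathcal I$ differs from $N|\mathcal I|/2\pi$ by more than $\varepsilon N$ with probability at most $2e^{-c\varepsilon^2N}$.*

*Proof.* For $(g,U)\in\mathrm U(N)\times\mathrm{SO}(N)$ put $V=e^{i\ell/2}g^{-1}Ug$ and $W=VV^T$. The matrix $W$ lies in the space of symmetric unitary matrices of determinant $e^{4i\theta}$, which has an $\mathrm{SU}(N)$-invariant measure. Give each fibre of $W$ the quotient of Haar measure by this measure, as in the coarea formula. Average these fibre measures over
$$W=I+(e^{4i\theta}-1)vv^T,\qquad v\text{ uniform on the unit sphere of }\mathbb R^N,\tag{6.1}$$
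and call the result $\mathfrak m$. We calculate $\mathfrak m$ in two ways, dropping constant factors. Write $\Delta(x)=\prod_{j<k}|e^{ix_j}-e^{ix_k}|$.

*First calculation.* Write $g=Oe^{ix/2}O'$ with $O,O'$ orthogonal. Haar measure gives $x$ the density $\Delta(x)$, and $O,O'$ can be absorbed by conjugating $U$ and $W$. The definition of $W$ becomes
$$Ue^{iy}U^T=e^{ix/2}We^{ix/2},\qquad y=x+\ell.$$
For variable $y$, the invariant measure of $Ue^{iy}U^T$ is $\Delta(y)\,dy\,dU$, and multiplication on both sides by $e^{-ix/2}$ preserves it. Since $\Delta(x+\ell)=\Delta(x)$, the density of $x$ under $\mathfrak m$ is the density at $y=x+\ell$ of the eigenangles $y$ of $e^{ix}W$, with $W$ as in (6.1).

Interlacing forces $x_{j+1}-x_j\ge\ell$. The characteristic polynomial of $e^{ix}W$ is affine in $(v_j^2)$, so the Jacobian of $y\mapsto(v_j^2)$ is $\Delta(y)/\Delta(x)$. Evaluating that polynomial at $e^{ix_j}$ shows that $v_j^2=a_j^2/\sin2\theta$ when $y=x+\ell$. The vector $(v_j^2)$ has density $\prod|v_j|^{-1}$, and $\prod a_j^{-1}\propto\prod_{j<k}e^{2J_{jk}}$. Thus $x$ has law $\mu_N$.

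Given $x$, the remaining freedom is in the signs of $v$ and of the columns of $U$. By (3.3) the solutions are $U=\sigma'G\sigma''$, all with equal weight. So $U$ is conjugate to $\sigma G$, with $\sigma$ uniform among even configurations.

*Second calculation.* Given the spectrum $e^{\pm i\alpha_n}$ of $U$, the matrix $V$ is uniform on its conjugacy class under Haar measure. Let $\gamma$ denote its eigenangles. By Weyl's formula, the density of $\alpha$ under $\mathfrak m$ is
$$\mathcal W(\alpha)\,\mathfrak q(\gamma)/\Delta(\gamma)^2.\tag{6.2}$$
Here $\mathcal W$ is the Weyl density of $\mathrm{SO}(N)$, and $\mathfrak q$ is the eigenangle density of $(I+(e^{2i\theta}-1)vv^T)O$ with $O$ Haar in $\mathrm{SO}(N)$. For both parities of $N$ we have $\mathcal W(\alpha)\propto\Delta(\gamma)/\prod_n\sin\alpha_n$.

The characteristic polynomial of the last matrix is
$$\Pi=e^{i\theta}(\Pi_0\cos\theta-i\Pi_1\sin\theta),\qquad\Pi_0=\det(z-O),\quad\Pi_1=\Pi_0\,v^T\frac{z+O}{z-O}v.$$
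Let $e^{\pm i\phi_n}$ be the non-real eigenvalues of $O$, let $p_n$ be the weights of $v$ on their planes, and put $\mathcal V=\prod_{k<n}|\cos\phi_k-\cos\phi_n|$. The Lebesgue measures on the real polynomials $\Pi_0,\Pi_1$ are as follows.

- For even $N$, $d\Pi_0=\mathcal V\prod\sin\phi_n\,d\phi$ and $d\Pi_1=\mathcal V\,dp$. The law of $(\phi,p)$ is $\mathcal V^2d\phi\,dp$.
- For odd $N$, both $d\Pi_1$ and this law acquire the factor $\prod(1-\cos\phi_n)$. The law also acquires $p_0^{-1/2}$, where $p_0$ is the weight at $1$.

In both cases the law is $|\Pi(1)\Pi(-1)|^{-1/2}d\Pi_0\,d\Pi_1$. Hence $\mathfrak q(\gamma)=\Delta(\gamma)\prod_j|\sin\gamma_j|^{-1/2}$ on its support.

In the interior of (3.4) the polynomials $\Pi_0,\Pi_1$ are coprime. Among coprime pairs, those that arise from some $(O,v)$ form an open and closed set. This set contains $\Pi=z^N+(-1)^Ne^{2i\theta}$, which comes from equally spaced eigenvalues with equal weights. So the whole of the connected region (3.4) lies in the support. Thus (6.2) equals
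$$\prod_n\frac1{\sin\ell\lambda_n\,\sqrt{\sin^2\ell\lambda_n-\sin^2(\ell/2)}}.\tag{6.3}$$

These changes of variables are regular except where a spacing of $x$ or of the spectrum equals $\ell$. The exceptional sets have lower dimension, and so are null in both descriptions. Indeed, there too $x$ determines $U$ up to signs, while $\Pi$ determines $(O,v)$ up to orthogonal conjugacy and the spectrum of $U$ remains simple.

Finally, multiply $\mathfrak m$ by $P(\sigma)=\prod_n\sin^2(\ell\lambda_n/2)$. This leaves the law of $x$ unchanged and turns (6.3) into (a).

For (b), note that $\mathfrak m$ is invariant under $g\mapsto cg$, where $c$ belongs to the $N$-torus of unitary matrices commuting with $U$. The $x_j$ are the eigenangles of $gg^T$. Changing one phase of $c$ changes $cgg^Tc^T$ by rank at most two, and so changes the count in $\mathcal I$ by at most two. Scalar $c$ act by rotation, so the mean count over the torus is $N|\mathcal I|/2\pi$. McDiarmid's bounded differences inequality gives (b). ∎

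From now on $\gamma_j=(x_{j+1}-y_j)/(2\pi/N-\ell)$ denotes the $j$-th normalised gap, so that $\sum_j\gamma_j=N$. Cut $\{1,\dots,N\}$ into consecutive blocks of size $n_0$, the last possibly shorter, and put
$$\operatorname{dev}_{n_0}(x)=\frac1N\sum_{\text{blocks}}\Big|\sum_{j\in\text{block}}(\gamma_j-1)\Big|.$$

**Proposition 6.2.** *Under $\mu_N$ we have $\mathbb E\gamma_j^{-1/4}\le C$. For every $\varepsilon>0$ there is an $n_0$ such that $\mu_N(\operatorname{dev}_{n_0}>\varepsilon)\to0$.*

*Proof.* The logarithm of the density is a sum of terms $2J((x_{j+r}-x_j)/\ell)$, one for each run of $r$ consecutive gaps. The density is therefore $\prod_j\gamma_j^{-1/2}$ times the exponential of a function that is Lipschitz in the $\ell^1$ norm, uniformly in $N$. Write the gaps other than $\gamma_1$ as $N-\gamma_1$ times a point of the unit simplex. This shows that the density of $\gamma_1$ is at most $C\gamma_1^{-1/2}$ on $(0,1)$, which proves the first claim.

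Now move the complete blocks with $\sum(\gamma_j-1)<0$ to the front, keeping their order. This map is piecewise a permutation of coordinates and is at most $2^{N/n_0}$-to-one. It affects only runs with $r\ge2$ that cross a block boundary. So it changes the logarithm of the density by at most
$$CN\sum_{r\ge2}r^{-2}\min(1,r/n_0)\le CN\frac{\ln n_0}{n_0}.$$
If $\operatorname{dev}_{n_0}>\varepsilon$, the image has an arc containing at least $c\varepsilon N$ excess points. By Proposition 6.1(b), applied to a finite net of arcs, that event has probability at most $C_\varepsilon e^{-c\varepsilon^2N}$. Taking $n_0$ large proves the second claim. ∎

## 7. Estimation of the dependence on the rods

In this section $b$ is fixed, constants may depend on it, and $\mathcal E(x)=\mathbb E\ln Y$ is regarded as a function of the rods.

By the formula for the principal minors, both $P$ and
$$PY=2^{-N}\det\big((1+\tau)I+(1-\tau)\sigma G\big)\tag{7.1}$$
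satisfy $df(\sigma)=\sum_{i<j}(f(\sigma^{ij})-f(\sigma))\,dJ_{ij}$ when $x$ varies. Therefore
$$d\mathcal E=\sum_{i<j}\mathcal D_{ij}\,dJ_{ij},\qquad\mathcal D_{ij}=\mathbb E\Big[A_{ij}^2\,\varphi\Big(\frac{Y(\sigma^{ij})}{Y(\sigma)}\Big)\Big],\qquad\varphi(r)=r-1-\ln r.\tag{7.2}$$
Introduce
$$K=I-A^2,\quad B=\tau^2K(I-\tau^2A^2)^{-1},\quad\Psi=AB,\quad w_i=\tau^2K_{ii},\quad r_{ij}=|s(x_i-x_j)|/\ell.$$
Then $0\le B\le I$ and $B\le\tau^2K$. By (3.4), $\sum_iw_i\le C$. Since $\mathbb EA_{ij}^2=1$ for $i\ne j$, we also have $\mathbb Ew_i=\tau^2N\le C/N$.

The decomposition $M=\tau^{-1}B+(A-\Psi)$ into symmetric and antisymmetric parts, with (3.5), gives
$$A_{ij}^2\frac{Y(\sigma^{ij})}{Y(\sigma)}=(A_{ij}-\Psi_{ij})^2+g_{ij},\qquad0\le g_{ij}:=\tau^{-2}\det B_{\{i,j\}}\le\tau^2\det K_{\{i,j\}}.\tag{7.3}$$
Sums containing $r_{ij}$ or $J_{ij}$ omit $j=i$.

### 7.1. Deterministic bounds

**Proposition 7.1.** *For admissible $x$ and even $\sigma$:*

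*(a) $g_{ij}\le Cr_{ij}|A_{ij}|\sqrt{w_iw_j}$;*

*(b) $\sum_j\Psi_{ij}^2/r_{ij}^2\le Cw_i$;*

*(c) if all $\gamma_j\ge v>0$, then*
$$\Big|\sum_j\ell\,\frac{\partial J_{ij}}{\partial x_i}\Psi_{ij}^2\Big|\le C_v\,w_i\Big(w_i+\sum_j\frac{w_j}{r_{ij}^2}\Big)^{1/2}.$$

*Proof.* (a) By Proposition 6.1 and continuity we may assume $\lambda_1>1/2$. With $V$ from (3.3), the Hermitian matrix $\mathsf H=i(I-V)(I+V)^{-1}$ has an entrywise real part of rank one.

Put $\kappa=\tan(\ell/4)$. An eigenvalue $\mu$ of $iA$ satisfies $|\kappa\mu|<1$. The corresponding eigenvalue of $\mathsf H$ is
$$\frac{\mu+\kappa}{1-\kappa\mu}\ge\mu+\frac\kappa2(1+\mu^2).$$
Hence $\mathsf H\ge e^{-ix/2}(iA+\kappa K/2)e^{ix/2}$. Taking real parts, we see that the symmetric matrix with entries
$$A_{ij}s(x_i-x_j)+\tfrac\kappa2K_{ij}\cos\tfrac{x_i-x_j}2$$
has at most one positive eigenvalue. Its diagonal is positive, so its $2\times2$ principal minors are non-positive. Thus $\sqrt{K_{ii}K_{jj}}-|K_{ij}|\le Cr_{ij}|A_{ij}|$, and (a) follows from (7.3).

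(b) Let $f=Be_i$ and $\xi=Af=\Psi e_i$. Then $\xi_i=0$, $\|f\|^2\le w_i$ and $f_j^2\le w_iw_j$. Apply (3.2) to $\beta=f+\xi$, for which $U\beta=f-\xi$. With
$$k_j(z)=c_z(y_j)-c_z(x_j)=\frac{s(\ell)}{s(z-x_j)s(z-y_j)},$$
we obtain $m(z)(q_z^T\beta)^2=f_i^2k_i(z)+Q(z)$, where
$$Q(z)=\sum_{j\ne i}\Big[(f_j^2+\xi_j^2)k_j(z)+2f_j\xi_j\big(c_z(y_j)+c_z(x_j)\big)\Big].$$
For real $z$, $m(z)$ is negative on the rods and positive between them. Evaluating at the centre of rod $i$ gives
$$\sum_j\frac{\xi_j^2}{r_{ij}^2}\le Cf_i^2+C\sum_j\frac{|f_j\xi_j|}{r_{ij}}.$$
The Cauchy–Schwarz inequality bounds the left side by $C\|f\|^2$, which proves (b).

(c) This bound also gives $|Q'|\le C_v\|f\|^2/\ell^2$ within distance $c_v\ell$ of rod $i$. The sign of $m$ gives
$$Q(x_i-\varepsilon\ell)\ge-\frac{Cf_i^2}{\varepsilon\ell},\qquad Q(x_i+\varepsilon\ell)\le\frac{Cf_i^2}{\varepsilon\ell}.$$
Choosing $\varepsilon$ to be a small multiple of $|f_i|/\|f\|$, we get $\ell|Q(x_i)|\le C_v|f_i|\|f\|$. The same holds at $y_i$.

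Now $k_j(y_i)-k_j(x_i)=8\,\partial J_{ij}/\partial x_i$. So the sum in (c) is $\frac\ell8(Q(y_i)-Q(x_i))$, up to an error at most $C_v\sum_j(f_j^2+|f_j\xi_j|)/r_{ij}^2$. By (b) this error is at most $C_v\|f\|(\sum_jf_j^2/r_{ij}^2)^{1/2}$, which proves (c). ∎

The ratio $Y(\sigma^{ij})/Y(\sigma)$ is bounded below, and in that range $\varphi(r)\le C(\sqrt r-1)^2$. By (7.3), $\mathcal D_{ij}\le C\,\mathbb E(\Psi_{ij}^2+g_{ij}^2/A_{ij}^2)$. Parts (a) and (b) now give
$$\sum_j\mathcal D_{ij}/r_{ij}^2\le C/N.\tag{7.4}$$

Suppose that the gaps move with velocities $\dot\gamma_j$ of sum zero. Expand $J_{ij}$ over runs of gaps and use $|J'(r)|\le Cr^{-2}/(r-1)$. Then (7.2) and (7.4) yield
$$|\dot{\mathcal E}|\le\frac CN\sum_{i=1}^N\sup_{r\ge0}\frac{|\dot\gamma_i+\dots+\dot\gamma_{i+r}|}{\gamma_i+\dots+\gamma_{i+r}}.\tag{7.5}$$

### 7.2. Moving one rod

**Proposition 7.2.** *Suppose that all $\gamma_j\ge v>0$ and that the $x_j$ become equidistributed as $N\to\infty$. Then $\sum_i\ell|\partial\mathcal E/\partial x_i|\to0$.*

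*Proof.* We first show that
$$\max_i\mathbb Ew_i^2=o(1/N).\tag{7.6}$$
Let $\varsigma$ be the parity configuration of the Poisson graph, with one extra flip at an independent uniform site. Call its law $P_1$. Then $K_{ii}(\sigma)=NP_1(\sigma^i)/P(\sigma)$, and so
$$\mathbb E\frac{K_{ii}^2}{\operatorname{Tr}K}=N\,\mathbb E\Big(1+\sum_{j\ne i}\frac{P_1(\varsigma^{ij})}{P_1(\varsigma)}\Big)^{-1}.\tag{7.7}$$

Let $\mathcal L_\pm$ be the sets of sites at distance between $\delta$ and $1$ from $x_i$, on its two sides. Let $n_{jl}$ denote the edge multiplicities. Put $n=\sum_{l\in\mathcal L_+}n_{il}$, and $Z_j=\sum_{l\in\mathcal L_+}n_{jl}/(1+n)$ for $j\in\mathcal L_-$. For these sites $J_{jl}\le J_{il}$. Two uses of Poisson size-biasing give, for any $\phi\ge0$,
$$\mathbb E[Z_j\phi(\varsigma)]\le\sum_{l\in\mathcal L_+}J_{il}\,\mathbb E\frac{\phi(\varsigma^{jl})}{1+n}=\mathbb E[\mathbf 1_{n>0}\,\phi(\varsigma^{ij})].$$
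Thus $P_1(\varsigma^{ij})/P_1(\varsigma)\ge\mathbb E[Z_j\mid\varsigma]$. By Jensen's inequality, (7.7) is at most $N\,\mathbb E(1+\sum_jZ_j)^{-1}$.

As $N\to\infty$, $n=0$ with probability tending to one. The number of edges between $\mathcal L_-$ and $\mathcal L_+$ is Poisson with mean at least $c\ln(1/\delta)$. Since $\delta$ is arbitrary, (7.7) is $o(N)$. With $\operatorname{Tr}K\le CN^2$, this proves (7.6).

Fix $r_0$ and let $r_{ij}\le r_0$. The Poisson representation gives $A_{ij}^2\ge\tanh J_{ij}\ge c_{r_0}$. Expand $\varphi$ to second order in (7.2), using (7.3) and Proposition 7.1(a,b). By (7.6),
$$\mathcal D_{ij}=2\,\mathbb E\Psi_{ij}^2+O_{r_0}\big(\mathbb E(w_i+w_j)^{3/2}\big)=2\,\mathbb E\Psi_{ij}^2+o(1/N).$$
We have $\ell|\partial J_{ij}/\partial x_i|\le C_vr_{ij}^{-3}$. So the pairs with $r_{ij}>r_0$ contribute $O(1/r_0)$ in total, whether weighted by $\mathcal D_{ij}$ or by $\mathbb E\Psi_{ij}^2$. Proposition 7.1(c) and the Cauchy–Schwarz inequality now give
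$$\sum_i\ell\Big|\frac{\partial\mathcal E}{\partial x_i}\Big|\le C_v\Big(\sum_i\mathbb Ew_i^2\Big)^{1/2}+\frac{C_v}{r_0}+o(1).$$
Use (7.6) and let $r_0\to\infty$. ∎

### 7.3. Moving the rods to the lattice

**Proposition 7.3.** *Under $\mu_N$, the difference $\mathcal E(x)-\mathcal E(\mathrm{lattice})$ tends to zero in probability.*

*Proof.* By Proposition 6.2 and a diagonal selection, it suffices to consider deterministic sequences with two properties:

- $N^{-1}\sum_j\gamma_j^{-1/4}$ is bounded;
- for each $\varepsilon>0$ there is an $n_0$ such that $\operatorname{dev}_{n_0}\le\varepsilon^2$ for all large $N$.

Use the path $\gamma_j(v)=(1-v)\gamma_j+v$, $0\le v\le1$. If $\bar\gamma$ is the mean of $\gamma$ on a run, the ratio in (7.5) is at most
$$\min\Big(\frac1{v(1-v)},\ \bar\gamma+\frac1{\bar\gamma}\Big).$$
Apply the Hardy–Littlewood maximal inequality to $\gamma$ and to $\gamma^{-1/4}$. It shows that the proportion of $i$ with $\sup(\bar\gamma+1/\bar\gamma)>y$ is at most $Cy^{-1/4}$. Hence $|d\mathcal E/dv|\le C(v(1-v))^{-3/4}$. By dominated convergence, it remains to show that $d\mathcal E/dv\to0$ for each fixed $v\in(0,1)$.

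Call a block good if it is complete and $|\sum(\gamma_j-1)|\le\varepsilon n_0$. Write $\dot\gamma=1-\gamma=\dot\gamma'+\dot\gamma''$, where $\dot\gamma'$ is the block average of $\dot\gamma$ on good blocks and equals $\dot\gamma$ elsewhere. Then
$$\sum_j|\dot\gamma'_j|\le C\varepsilon N,\qquad|\dot\gamma'_j|\le C_v\gamma_j(v).$$
By (7.5) and the maximal inequality, $\dot\gamma'$ contributes at most $C_v\sqrt\varepsilon$.

The velocities $\dot\gamma''$ sum to zero on each block, so they move each rod with speed at most $Cn_0\ell$. The rods are equidistributed by the second property. Proposition 7.2 therefore shows that $\dot\gamma''$ contributes $o(1)$. Let $\varepsilon\to0$. ∎

## 8. The contribution from the eigenvalues near $-1$

Let $\omega(\lambda)=\lambda/\sqrt{\lambda^2-1/4}$. For $0<t<\infty$, let $\mathbb E_t^0$ be the expectation under which $\lambda_1-\frac12$ and all $\lambda_{n+1}-\lambda_n-1$ are independent exponential variables of rate $t$. Let $\nu_t$ be this law multiplied by $\prod_n\omega(\lambda_n)$ and normalised. Let $\nu_0$ be the point mass at $\lambda_n\equiv\infty$, and $\nu_\infty$ the point mass at $\lambda_n=n-\frac12$.

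**Proposition 8.1.** *For $0\le t\le\infty$,*
$$\int\prod_n\Big(1+\frac{b^2}{\lambda_n^2}\Big)d\nu_t=\cosh(2\vartheta(t)b).\tag{8.1}$$
*For $0<t<\infty$,*
$$\int\sum_n\ln\Big(1+\frac{b^2}{\lambda_n^2}\Big)d\nu_t=\int_0^bk|\hat\rho(k)|^2dk.\tag{8.2}$$

*Proof.* The cases $t=0,\infty$ are immediate. Otherwise put $\omega^{(b)}=(1+b^2/\lambda^2)\,\omega$ and
$$Z_b^+(y)=e^{-ty}\,\mathbb E_t^0\prod_n\omega^{(b)}(y+\lambda_n).$$
Conditioning on $\lambda_1$ gives
$$Z_b^+(y)=\zeta\int_{y+1/2}^\infty\omega^{(b)}(\lambda)Z_b^+(\lambda+\tfrac12)\,d\lambda.$$
Iteration shows that this equation has only one solution with $e^{ty}Z_b^+(y)\to1$ as $y\to\infty$. For $Z_b^+=\sqrt y\,g$ and $\lambda=y+\frac12$, its differential form is
$$\lambda\big(yg'+\tfrac12g+\zeta\lambda\,g(y+1)\big)=-\zeta b^2g(y+1).\tag{8.3}$$

Put $d(p)=p-\zeta e^{-p}$ and $\mathcal C(p)=\cosh(b\int_t^p\rho)$. We claim that
$$g(y)=c\int_t^\infty\frac{e^{-py}\,\mathcal C(p)}{\sqrt{d(p)}}\,dp,\qquad c=\sqrt{\frac{1+t}\pi}.\tag{8.4}$$
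For this function the bracket in (8.3) is
$$c\int_t^\infty\mathcal C\,\partial_p\big(e^{-py}\sqrt d\big)\,dp=-c\sqrt\zeta\int_t^\infty\frac{\mathcal C'}\rho\,e^{-p\lambda}\,dp.$$
Integrate by parts again, using $(\mathcal C'/\rho)'=b^2\rho\,\mathcal C$ and the vanishing of $\mathcal C'/\rho$ at $t$. This gives (8.3). Since $d(t)=0$ and $d'(t)=1+t$, the normalisation at $y=\infty$ is correct. Letting $y\to0$ gives $Z_b^+(0)=\sqrt{1+t}\,\cosh(2\vartheta(t)b)$, and (8.1) follows.

Let $Z^-(y)$ be the partition function of unit rods in $[0,y]$, with weight $\zeta\omega(\lambda)$ for a rod centred at $\lambda$. Thus $Z^-=1$ on $[0,1]$, and $(Z^-)'(y)=\zeta\omega(y-\frac12)Z^-(y-1)$ for $y>1$. The function $g_-=Z^-/\sqrt y$, extended by zero to $y<0$, solves
$$yg_-'+\tfrac12g_-=\zeta(y-\tfrac12)g_-(y-1).$$
Its Laplace transform therefore has logarithmic derivative $-d'/2d$. It is asymptotic to $\sqrt{\pi/p}$, so it equals $\sqrt{\pi/d(p)}$ for $p>t$.

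The intensity of the points $\lambda_n$ under $\nu_t$ is
$$n(\lambda)=\zeta\,\omega(\lambda)\,Z^-(\lambda-\tfrac12)\,Z_0^+(\lambda+\tfrac12)/Z_0^+(0).$$
Insert (8.4) with $b=0$ and the transform of $g_-$. We obtain
$$\int e^{-r\lambda}\,n(\lambda)\frac{d\lambda}\lambda=\int_t^\infty\rho(p)\rho(p+r)\,dp\qquad(r>0).$$
Multiplying by $2b\cos br$ and integrating in $r$ gives
$$\int\frac{2b\,n(\lambda)}{\lambda^2+b^2}\,d\lambda=b|\hat\rho(b)|^2.$$
Integration in $b$ proves (8.2). ∎

We shall use the following theorem; see [DF]. *Suppose an infinite sequence of non-negative random variables has the property that, for every $n$, its first $n$ terms are uniform on the simplex given their sum. Then its law is a mixture of laws of independent exponential variables with a common rate in $(0,\infty]$.*

*Proof of Lemma 3.4.* Sample the rods from $\mu_N$ and put $\lambda_n=\infty$ for $n>N'$. Let $\nu$ be a subsequential limit of the law of $(\lambda_n)$ on the compact space $\prod_n[n-\frac12,\infty]$.

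We have $\omega_N\ge1$, and $\omega_N/\omega\to1$ locally uniformly. By Proposition 6.1(a), the conditional probability that $\lambda_n$ stays in a bounded set tends to zero as $\lambda_{n+1}\to\infty$. So under $\nu$ the $\lambda_n$ are either all infinite or all finite.

In the finite case, the law of $(\lambda_1,\dots,\lambda_n)$ given the remaining points has density proportional to $\prod_{j\le n}\omega(\lambda_j)$. In particular $\lambda_1>\frac12$ almost surely, unless $\lambda_n=n-\frac12$ for all $n$. Set aside that configuration and the infinite one, divide by $\prod_n\omega(\lambda_n)$, and apply the theorem just quoted. This gives $\nu=\int\nu_t\,\varpi(dt)$ for a probability measure $\varpi$ on $[0,\infty]$.

Summing (7.1) over even $\sigma$ gives
$$\mathbb EY=\tfrac12\big((1+\tau)^N+(1-\tau)^N\big)\to\cosh2\theta b.$$
By (3.4), $Y$ converges uniformly to the bounded continuous function $\prod_n(1+b^2/\lambda_n^2)$. Hence (8.1) gives
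$$\int\cosh(2\vartheta(t)b)\,\varpi(dt)=\cosh2\theta b\qquad(b\ge1).$$
By uniqueness of Laplace transforms, $\varpi$ is the point mass at the solution of $\vartheta(t)=\theta$.

By (8.2), $\int\mathcal E(x)\,d\mu_N\to\Lambda(b)$. Since $\mathcal E$ is bounded, Proposition 7.3 transfers this limit to the lattice. ∎

## 9. Calculating the universal constant

**Lemma 9.1.** *As $b\to\infty$,*
$$\Lambda(b)=\frac{\pi t}{1+t}\,b-\Phi(\vartheta(t))+O(1/b).$$

*Proof.* We have $\rho(t+q)=\sqrt{t/q}\,\big(e^q+t(e^q-1)/q\big)^{-1/2}$. For a real smooth function $f$ that decays exponentially with its derivatives, the standard endpoint expansion reads
$$\int_0^\infty\frac{f(q)e^{ikq}}{\sqrt q}\,dq=\sqrt{\frac\pi{-ik}}\Big(f(0)+\frac{if'(0)}{2k}+O(k^{-2})\Big).\tag{9.1}$$
The first correction is imaginary. Hence $k|\hat\rho(k)|^2=\pi t/(1+t)+O(tk^{-2})$ for $k\ge1$, uniformly for bounded $t$. It follows that
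$$\Lambda(b)=\frac{\pi t}{1+t}\,b+\Lambda_0(t)+O(1/b),\qquad\Lambda_0(0+)=0.$$

Let $\partial=\zeta\,\partial/\partial\zeta=\frac t{1+t}\,\partial/\partial t$. The function $\rho$ depends only on $p+\ln p-\ln\zeta$. Using this as the integration variable, we find for smooth $f$ with $f,f'$ bounded that
$$\partial\int_t^\infty\rho f\,dp=\int_t^\infty\rho\,\Big(\frac{pf}{1+p}\Big)'dp.$$
Put $\psi(k)=\int_t^\infty\rho(p)(1+p)^{-2}e^{ik(1+p)}dp$. Then
$$\hat\rho=-\psi'',\qquad\partial\hat\rho=ik\hat\rho+\psi-k\psi',\qquad\psi(0)=2\,\partial\vartheta.$$
Since $(\psi-k\psi')'=k\hat\rho$, we obtain
$$\partial\big(k|\hat\rho|^2\big)=\frac d{dk}|\psi-k\psi'|^2.$$
Therefore
$$\partial\Lambda(b)=|\psi(b)-b\psi'(b)|^2-4(\partial\vartheta)^2.$$
By (9.1), the first term on the right is $c(t)b+O(1/b)$, locally uniformly in $t$. Integrate in $t$ and compare the constant terms. This gives $\Lambda_0'(t)=-4t\vartheta'(t)^2/(1+t)$, so $\Lambda_0=-\Phi$ by (2.4). ∎

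*Proof of Theorem 2.1.* Apply (3.6) to $N=L$ and $N=2L$ with the same $\tau$:
$$H_{2L}-2H_L=-(\mathbb EF_{2L}-2\,\mathbb EF_L)+\mathcal E_{2L}(2b)-2\mathcal E_L(b).$$
Let $L\to\infty$ and then $b\to\infty$. Lemmas 3.3, 3.4 and 9.1 give
$$\varepsilon_L:=(H_{2L}+\Phi)-2(H_L+\Phi)\to0.$$

Next we show that $h=\lim H_N/N$ exists. Deleting the edges with $r>r_0$ changes the entropy by at most the entropy of their multiplicities, which is $O(Nr_0^{-1}\ln r_0)$. After the deletion, any $N-2r_0$ consecutive spins have the law of a fixed stationary process on $\mathbb Z$, and that process has an entropy rate. Letting $r_0\to\infty$ gives the limit $h$.

Finally, telescoping along $L,2L,4L,\dots$ gives
$$hL-(H_L+\Phi)=\sum_{j\ge0}2^{-j-1}\varepsilon_{2^jL}\to0.$$
This proves the theorem. ∎

## 10. Conclusions

We have shown that the Shannon entropy of the critical Ising ring has a constant term, and that this term is given by (2.3)–(2.4) at $\theta=\pi/4$. The proof does not use replicas or a perturbation series, and it covers all $0<\theta<\pi/2$.

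The finite-rank estimates of Section 4 show that the constant comes entirely from the eigenvalues of $\sigma G$ near $-1$. Their contribution is that of a hard-rod gas on a half-line, and the parameter $t$ in the formula is the pressure of this gas.

We obtain neither a closed form for the non-universal coefficient $h(\theta)$ nor a rate for the error term. The coefficient of the logarithm in the Shannon entropy of an interval of the infinite chain, studied in [R2], is a different universal number, and the present argument does not determine it.

## References

[BGI] L. Brightmore, G. P. Gehér, A. R. Its, V. E. Korepin, F. Mezzadri, M. Y. Mo and J. A. Virtanen, *Entanglement entropy of two disjoint intervals separated by one spin in a chain of free fermion*, arXiv:1912.08658.

[BGS] E. Bogomolny, O. Giraud and C. Schmit, *Random matrix ensembles associated with Lax matrices*, arXiv:0904.4898; *Integrable random matrix ensembles*, arXiv:1104.3777.

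[DF] P. Diaconis and D. Freedman, *A dozen de Finetti-style results in search of a theory*, Ann. Inst. H. Poincaré Probab. Statist. 23 (1987), 397–423.

[FK] L. Fehér and C. Klimčík, *Self-duality of the compactified Ruijsenaars–Schneider system from quasi-Hamiltonian reduction*, Nucl. Phys. B 860 (2012), 464–515.

[FR] P. J. Forrester and E. M. Rains, *Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices*, Int. Math. Res. Not. (2006).

[KMV] K. Khanna, S. Murciano and R. Vasseur, *The puzzle of the replica transition at Ising criticality*, arXiv:2610.13802. Section numbers refer to the version with this title; another version is entitled *Replica transition at measurement-altered Ising criticality*.

[LG] H. W. Lau and P. Grassberger, *Information theoretic aspects of the two-dimensional Ising model*, Phys. Rev. E 87 (2013), 022128.

[R1] M. A. Rajabpour, *Microscopic origin of the Shannon–Rényi boundary phase in the critical Ising chain*, arXiv:2609.27909.

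[R2] M. A. Rajabpour, *Analytical results for the Shannon entropy of the critical transverse-field Ising chain*, arXiv:2610.08591.

[Ru] S. N. M. Ruijsenaars, *Action-angle maps and scattering theory for some finite-dimensional integrable systems III*, Publ. RIMS 31 (1995), 247–353.

[SFMP] J.-M. Stéphan, S. Furukawa, G. Misguich and V. Pasquier, *Shannon and entanglement entropies of one- and two-dimensional critical wave functions*, Phys. Rev. B 80 (2009), 184421.

[SMP] J.-M. Stéphan, G. Misguich and V. Pasquier, *Rényi entropy of a line in two-dimensional Ising models*, Phys. Rev. B 82 (2010), 125455.
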